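\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\hL}{\hat{L}}
\newcommand{\hW}{\hat{W}}
\newcommand{\hcL}{\hat{\mathcal{L}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Variation of constants and two-step exceptional Laguerre polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two-step exceptional Laguerre polynomials of G\'omez-Ullate, Kamran and
Milson satisfy a second-order differential equation and form a complete
orthogonal system. We derive the equation, the norms and the completeness
from the variation of constants formula for a single second-order operator.
The proof uses no factorization of operators, no Schr\"odinger gauge and no
information on the complex zeros of the denominator of the weight.
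\end{abstract}

\maketitle

\section{Introduction}

Exceptional orthogonal polynomials are complete systems of polynomial
eigenfunctions of a Sturm--Liouville problem in which finitely many degrees
are missing \cite{GKM09}. In \cite{GKM12}, G\'omez-Ullate, Kamran and Milson
applied two successive Darboux transformations \cite{Crum} to the Laguerre
operator and obtained such a system, depending on two integers and a real
parameter. Its weight is $z^ke^{-z}/w^2$, where $w$ is a Wronskian of two
Laguerre polynomials. Their two main theorems give the differential equation
of the system, and its orthogonality and completeness.

In \cite{GKM12} the equation is found by composing two rational
factorizations and identifying the result in the Schr\"odinger gauge. It was
derived again by Quesne \cite{Quesne} from second-order supersymmetry.
Families with any number of steps were constructed by Odake and Sasaki
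\cite{OS} and by Grandati \cite{Grandati}, and by Dur\'an \cite{Duran14} as
limits of exceptional Meixner polynomials. Dur\'an and P\'erez \cite{DP}
compute norms by integrating by parts along a chain of first-order
transformations. For the Hermite families, a short commutator proof of the
equation is given in \cite{GGM21}.

Completeness has been the delicate part. The argument of \cite{GKM12} rests on
the fact that every polynomial multiple of $w^2$ lies in the span of the
system. This is deduced from conditions at the complex zeros of $w$ and a
dimension count, and as written it presupposes that these zeros are simple.
Dur\'an later found a gap, caused by multiple zeros, in arguments of this kind
for general families \cite{Duran20}. In the Hermite case the inclusion was
then proved by duality with Charlier polynomials \cite{Duran20}, and by the
theory of trivial monodromy potentials \cite{GGM20}. Another route
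\cite{GGM21} avoids the inclusion by adapting Deift's commutation method
\cite{Deift}, at the cost of studying the domains and adjoints of unbounded
operators.

Our purpose is to show that one elementary formula does all of this work. Let
$\eta_1,\eta_2$ be the two polynomials whose Wronskian is $w$. Variation of
constants solves the equation $\cW[\eta_1,\eta_2,f]=gw^2$ by two integrals
\emph{with no denominators}. When $g$ is $z^k$ times a polynomial, this gives
the inclusion above. Moreover, each exceptional polynomial, multiplied by
$e^{-z}$, is itself a solution of this form. This gives the differential
equation and the norms.

Several ingredients have earlier sources. The use of the ideal generated by
$w^2$, and the first-order equation for $w$ in Lemma~\ref{lem:sign}, come from
\cite{GKM12}. Lowering the order of a Wronskian by means of the equation
satisfied by its entries is standard for Darboux transformations; see
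\cite{Crum,BS}. Identity \eqref{eq:back} below is a form of the known backward
transformation; compare \cite{DP,GKKM}. The closest precedent we know for
Lemma~\ref{lem:ideal} is in \cite{GGM21}, where a first-order intertwiner is
inverted by a quadrature on compactly supported functions. The proof of
Lemma~\ref{lem:dense} is the textbook argument for the classical Laguerre
polynomials \cite[\S6.5]{AAR}. No result on exceptional polynomials or Darboux
transformations is assumed.

Section~\ref{sec:def} contains the definitions and the two theorems.
Section~\ref{sec:voc} introduces the basic formula and proves
Theorem~\ref{thm:eq}, and Section~\ref{sec:complete} proves
Theorem~\ref{thm:orth}.

\section{Two-step exceptional Laguerre polynomials}\label{sec:def}

We need three classical facts \cite[\S5.1]{Sz}. For every real $\alpha$, the
Laguerre polynomial
\begin{equation}\label{eq:sum}
  L^{(\alpha)}_m(z)=\sum_{i=0}^m\binom{m+\alpha}{m-i}\frac{(-z)^i}{i!}
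\end{equation}
satisfies
\begin{equation}\label{eq:lag}
  zy''+(\alpha+1-z)y'+my=0,
\end{equation}
and for $\alpha>-1$,
\begin{equation}\label{eq:lagorth}
  \int_0^\infty L^{(\alpha)}_mL^{(\alpha)}_j\,z^\alpha e^{-z}\,dz
  =\frac{\Gamma(m+\alpha+1)}{m!}\,\delta_{mj}.
\end{equation}

Fix a real number $k$ and integers $0\le m_1<m_2$, and put $\ell=m_1+m_2-1$.
With $\cW$ denoting the Wronskian, let
\[
  \eta_i=L^{(-k-2)}_{m_i}\quad(i=1,2),\qquad
  w=\cW[\eta_1,\eta_2],\qquad v=\cW[\eta_1',\eta_2'].
\]
The polynomial $w$ is called $\eta_{12}$ in \cite{GKM12}. The exceptional
operator is
\begin{equation}\label{eq:op}
  \hcL_k[y]=zy''+(k+1-z)y'+\frac{2z}{w}\bigl(w'(y-y')+vy\bigr).
\end{equation}
For each integer $n\ge\ell$, set
\[
  u_n=z^{k+2}L^{(k+2)}_{n-\ell},\qquad \nu_n=n-\ell+k+2,\qquad
  c_n=(\nu_n-m_1)(\nu_n-m_2),
\]
and define
\begin{equation}\label{eq:def}
  y_n=z^{-k}\,\cW[\eta_1,\eta_2,u_n],\qquad
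  \hL_n=C_ny_n,\qquad C_n=\frac{1}{(m_1-m_2)\,c_n}.
\end{equation}
At the two values of $k$ where $c_n=0$, we understand $\hL_n$ as a limit in
$k$. The proof will show that this limit exists.

\begin{theorem}\label{thm:eq}
For every real $k$ and every $n\ge\ell$, the function $\hL_n$ is a polynomial
satisfying
\begin{gather}
  \hcL_k[\hL_n]=(2\ell-n)\hL_n,\label{eq:eigen}\\
  \hL_n=\frac{(-z)^n}{(n-\ell)!\,m_1!\,m_2!}+\text{terms of lower degree}.
  \label{eq:norm}
\end{gather}
No other polynomial has these two properties.
\end{theorem}

\begin{theorem}\label{thm:orth}
Let $k>m_2-2$. Then $(-1)^{m_1+m_2}w(z)>0$ for $z\ge0$. The polynomials
$\hL_n$, $n\ge\ell$, span a dense subspace of
\[
  \cH=\mathrm{L}^2\bigl([0,\infty),\hW dz\bigr),\qquad \hW=z^ke^{-z}w^{-2},
\]
and
\begin{equation}\label{eq:orth}
  \int_0^\infty\hL_n\hL_j\,\hW\,dz
  =\frac{C_n\,\Gamma(k+n+3-\ell)}{(m_1-m_2)\,(n-\ell)!}\,\delta_{nj}.
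\end{equation}
\end{theorem}

These are Theorems 1 and 2 of \cite{GKM12}, with two slips in the arXiv text
corrected. First, that text asserts $w>0$, but $w=-1$ for $(m_1,m_2)=(0,1)$.
The sign has no effect on the weight. Second, its normalizing constant has $n$
where ours has $n-\ell$. The shift is forced by \eqref{eq:norm}. For example,
if $(m_1,m_2)=(0,2)$, then $y_1=k(k+2)(z+k+1)$, so the constant must be
$-1/(2k(k+2))$.

\section{Variation of constants}\label{sec:voc}

In this section we prove Theorem~\ref{thm:eq}. All functions are considered on
$z>0$. Expansion along the last column gives
\begin{equation}\label{eq:A}
  A[f]:=\cW[\eta_1,\eta_2,f]=wf''-w'f'+vf.
\end{equation}

\begin{lemma}\label{lem:voc}
Let $f=a_1\eta_1+a_2\eta_2$, where $a_1'=-g\eta_2$ and $a_2'=g\eta_1$ for some
smooth function $g$. Then
\[
  f'=a_1\eta_1'+a_2\eta_2',\qquad f''=a_1\eta_1''+a_2\eta_2''+gw,\qquad
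  A[f]=gw^2.
\]
\end{lemma}

\begin{proof}
The first two formulas hold because $a_1'\eta_1+a_2'\eta_2=0$ and
$a_1'\eta_1'+a_2'\eta_2'=gw$. Substituting them in \eqref{eq:A} gives
$A[f]=a_1A[\eta_1]+a_2A[\eta_2]+gw^2=gw^2$.
\end{proof}

By \eqref{eq:lag}, the functions $\eta_1,\eta_2,u_n$ all solve
\begin{equation}\label{eq:common}
  zf''-(k+1+z)f'+\mu f=0,
\end{equation}
with $\mu=m_1,m_2,\nu_n$ respectively. Put $\rho=z^{-k-1}e^{-z}$. Then
\eqref{eq:common} reads $(\rho f')'=-\mu\rho f/z$. Hence two solutions
$f_1,f_2$, with parameters $\mu_1,\mu_2$, satisfy
\begin{equation}\label{eq:green}
  \bigl(\rho\,\cW[f_1,f_2]\bigr)'=(\mu_1-\mu_2)\,\rho f_1f_2/z.
\end{equation}

\begin{lemma}\label{lem:key}
The function $\Phi_n=e^{-z}y_n$ has the form described in
Lemma~\ref{lem:voc}, with
\[
  a_1=(\nu_n-m_1)\rho\,\cW[\eta_2,u_n],\quad
  a_2=-(\nu_n-m_2)\rho\,\cW[\eta_1,u_n],\quad
  g=c_n\rho u_n/z.
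\]
Consequently,
\begin{align}
  A[\Phi_n]&=c_n\,z^{-k-2}e^{-z}u_n\,w^2,\label{eq:back}\\
  zgw&=(m_2-\nu_n)\,a_1\eta_1+(m_1-\nu_n)\,a_2\eta_2.\label{eq:zgw}
\end{align}
\end{lemma}

\begin{proof}
We have $\Phi_n=\rho z\,\cW[\eta_1,\eta_2,u_n]$. Move the factor $z$ into the
last row of the determinant, subtract $k+1+z$ times the second row, and add
$\nu_n$ times the first. By \eqref{eq:common}, the last row becomes
\[
  \bigl((\nu_n-m_1)\eta_1,\ (\nu_n-m_2)\eta_2,\ 0\bigr).
\]
Expansion along this row gives $\Phi_n=a_1\eta_1+a_2\eta_2$, and
\eqref{eq:green} gives $a_1'=-g\eta_2$ and $a_2'=g\eta_1$. Now \eqref{eq:back}
follows from Lemma~\ref{lem:voc}. Finally, \eqref{eq:zgw} is the identity
$u_nw=\eta_2\cW[\eta_1,u_n]-\eta_1\cW[\eta_2,u_n]$ multiplied by $c_n\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eq}]
For any function $f$, \eqref{eq:op} and \eqref{eq:A} give
\begin{align*}
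  e^{-z}\hcL_k[e^zf]
  &=zf''+(k+1+z)f'+(k+1)f+\frac{2z}{w}\bigl(A[f]-wf''\bigr)\\
  &=-\bigl(zf''-(k+1+z)f'\bigr)+(k+1)f+\frac{2z}{w}A[f].
\end{align*}
Take $f=\Phi_n$. By Lemmas \ref{lem:voc} and \ref{lem:key} and equation
\eqref{eq:common}, the first parenthesis on the last line equals
$zgw-m_1a_1\eta_1-m_2a_2\eta_2$, and the last term equals $2zgw$. Using
\eqref{eq:zgw}, we obtain
\begin{align*}
  e^{-z}\hcL_k[y_n]&=m_1a_1\eta_1+m_2a_2\eta_2+zgw+(k+1)\Phi_n\\
  &=(m_1+m_2-\nu_n+k+1)\Phi_n=(2\ell-n)\,e^{-z}y_n.
\end{align*}
Thus $y_n$ satisfies \eqref{eq:eigen}.

By \eqref{eq:A}, $y_n$ is a polynomial in $z$ and $k$. Since
\[
  \cW[z^p,z^q,z^r]=(q-p)(r-p)(r-q)\,z^{p+q+r-3},
\]
its degree in $z$ is at most $n$, and the term of degree $n$ is
\[
  \frac{(m_1-m_2)\,c_n\,(-z)^n}{(n-\ell)!\,m_1!\,m_2!}.
\]
This proves \eqref{eq:norm} when $c_n\ne0$.

For uniqueness, note that $\deg w=\ell$ and $\deg v\le\ell-2$. A polynomial $p$
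of degree $d$ therefore satisfies $\hcL_k[p]=(2\ell-d)p+O(z^{d-1})$ as
$z\to\infty$. So every nonzero polynomial solution of \eqref{eq:eigen} has
degree exactly $n$, and two solutions with the same leading term coincide.

The same remark shows that $y_n=0$ at the two values of $k$ where $c_n=0$.
These are simple zeros of $c_n$, so $\hL_n$ is a polynomial in $k$ as well as
in $z$. Hence \eqref{eq:eigen}, multiplied by $w$, and \eqref{eq:norm} extend
to these values by continuity.
\end{proof}

\section{Proofs of completeness and orthogonality}\label{sec:complete}

From now on $k>m_2-2$. In particular, $k>-1$ and every $c_n$ is positive. Let
$\cP$ be the space of polynomials.

\begin{lemma}\label{lem:sign}
The polynomial $\omega=(-1)^{m_1+m_2}w$ is positive on $[0,\infty)$.
\end{lemma}

\begin{proof}
For $m\le m_2$, formula \eqref{eq:sum} shows that
\[
  (-1)^mL^{(-k-2)}_m(z)=\sum_{i=0}^m\binom{k+1-i}{m-i}\frac{z^i}{i!}
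\]
has positive coefficients. Hence \eqref{eq:green}, applied to $\eta_1,\eta_2$,
gives a polynomial identity whose right side is negative for $z\ge0$:
\[
  z\omega'-(k+1+z)\omega=(m_1-m_2)(-1)^{m_1+m_2}\eta_1\eta_2.
\]
The leading coefficient of $\omega$ is $(m_2-m_1)/(m_1!\,m_2!)>0$. If $\omega$
had a zero in $[0,\infty)$, then at the largest one we would have
$\omega'\ge0$, and the left side would be nonnegative.
\end{proof}

It follows that $\cP\subset\cH$.

\begin{lemma}\label{lem:ideal}
The span of the polynomials $\hL_n$ contains $w^2\cP$.
\end{lemma}

\begin{proof}
Given $p\in\cP$, let
\[
  f(z)=\eta_2(z)\int_0^z t^kp(t)\eta_1(t)\,dt
      -\eta_1(z)\int_0^z t^kp(t)\eta_2(t)\,dt.
\]
Each of the two terms is $z^{k+1}$ times a polynomial with constant term
$p(0)\eta_1(0)\eta_2(0)/(k+1)$. Hence $f\in z^{k+2}\cP$, so $f$ is a finite
linear combination of the $u_n$. By Lemma~\ref{lem:voc} with $g=z^kp$, we have
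$w^2p=z^{-k}A[f]$, which is the same combination of the $y_n$.
\end{proof}

\begin{lemma}\label{lem:dense}
The subspace $w^2\cP$ is dense in $\cH$.
\end{lemma}

\begin{proof}
Let $h\in\cH$ be orthogonal to $w^2\cP$. For $\operatorname{Re}s<1/2$ we have
$w^2e^{sz}\in\cH$. By the Cauchy--Schwarz inequality, the integral
\[
  G(s)=\int_0^\infty h\,w^2e^{sz}\,\hW\,dz
      =\int_0^\infty h(z)\,z^ke^{-z}e^{sz}\,dz
\]
converges absolutely in that half-plane, and so it is holomorphic there. All
its derivatives at $s=0$ vanish by hypothesis, so $G=0$. On the imaginary axis
$G$ is the Fourier transform of the integrable function $hz^ke^{-z}$. Hence
$h=0$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orth}]
Lemma~\ref{lem:sign} gives the sign of $w$, and Lemmas \ref{lem:ideal} and
\ref{lem:dense} give completeness. For orthogonality, write \eqref{eq:A} as
$A[f]/w^2=(f'/w)'+vf/w^2$. It follows that
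\[
  \frac{\Phi_nA[u_j]-u_jA[\Phi_n]}{w^2}
  =\left(\frac{\cW[\Phi_n,u_j]}{w}\right)'.
\]
By \eqref{eq:def} and \eqref{eq:back}, the left side is
\[
  y_ny_j\hW-c_n\,L^{(k+2)}_{n-\ell}L^{(k+2)}_{j-\ell}\,z^{k+2}e^{-z}.
\]
On the right side, $\cW[\Phi_n,u_j]$ is $z^{k+1}e^{-z}$ times a polynomial, so
$\cW[\Phi_n,u_j]/w$ tends to zero at both $0$ and $\infty$. Integrating and
using \eqref{eq:lagorth}, we find
\[
  \int_0^\infty y_ny_j\hW\,dz
  =c_n\,\frac{\Gamma(k+n+3-\ell)}{(n-\ell)!}\,\delta_{nj}.
\]
Since $C_n^2c_n=C_n/(m_1-m_2)$, this is \eqref{eq:orth}.
\end{proof}

\section{Summary and conclusions}

Both theorems follow from Lemma~\ref{lem:voc}, used with two choices of $g$.
The choice $g=c_nL^{(k+2)}_{n-\ell}e^{-z}$ yields the differential equation and
the norms, and the choice $g=z^kp$ yields completeness. No intermediate family
of polynomials appears, and the multiplicities of the zeros of $w$ play no
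role.

The second argument is not special to two steps. Let $\eta_1,\dots,\eta_r$ be
polynomials with Wronskian $w$, and let $w_i$ be the Wronskian with $\eta_i$
omitted. By cofactor expansion, $\sum_i(-1)^{r+i}w_i\eta_i^{(d)}$ equals $0$
for $d<r-1$ and $w$ for $d=r-1$. As in Lemma~\ref{lem:voc}, it follows that
\[
  f=\sum_{i=1}^r(-1)^{r+i}\eta_i\int_0^z p\,w_i\,dt
  \qquad\text{satisfies}\qquad \cW[\eta_1,\dots,\eta_r,f]=w^2p.
\]
If $p$ is a polynomial, then so is $f$. Taking the $\eta_i$ to be Hermite
polynomials and expanding $f$ in the Hermite basis, we recover the inclusion
proved in \cite{Duran20,GGM20}.

\end{document}
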